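\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Sharp regularity and covariance kernel\\[1mm] for 1D log-gas dynamics}

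\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
We study the large $N$ behaviour of the particle system
\[
d\lambda^i_t=\frac{dW^i_t}{\sqrt N}-V'(\lambda^i_t)\,dt+\frac{\beta}{2N}\sum_{j\ne i}\frac{dt}{\lambda^i_t-\lambda^j_t},\qquad i=1,\dots,N,
\]
for potentials which need be neither convex nor smooth. If $V'$ is Dini continuous, every solution of the limiting McKean--Vlasov equation has a continuous density at every positive time, whatever the initial measure. If $V'$ is $\alpha$-H\"older, the density is H\"older of exponent $\min(\alpha,1/3)$, with a logarithmic loss at $\alpha=1/3$. The Dini condition, the exponents and the logarithm are optimal, the last for time-dependent potentials.

We then prove the central limit theorem for $V\in H^{5/2+\eps}_{loc}$ with $V''$ bounded below, and derive the evolution equation of the covariance kernel. It contains a non-local term which the known explicit formulas omit. We find the short-distance behaviour of the kernel out of equilibrium, and solve the equation in the stationary quartic case.
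\end{quote}

\noindent{\bf Keywords:} Dyson's Brownian motion, log-gas, Stieltjes transform, H\"older regularity, fluctuations.

\noindent{\bf Mathematics Subject Classification (2020):} 60B20; 60F05; 60K35; 35B65.

\tableofcontents

\section{Introduction and statement of main results}

\subsection{Introduction}

Fix $\beta\ge1$ and put $\gamma:=\beta/2$. Given independent Brownian motions $W^1,\dots,W^N$, let $N$ particles move on the line according to
\begin{equation}\label{eq:SDE}
d\lambda^i_t=\frac{dW^i_t}{\sqrt N}-V'(\lambda^i_t)\,dt+\frac{\gamma}{N}\sum_{j\ne i}\frac{dt}{\lambda^i_t-\lambda^j_t}.
\end{equation}
The model goes back to Dyson \cite{Dys}. Li, Li and Xie \cite{LLX}, extending work of Rogers and Shi \cite{RS}, proved the following for $V\in C^2$ with $V''$ bounded below. The system has a global strong solution without collisions. If the empirical measure $X^N_t:=\frac1N\sum_i\delta_{\lambda^i_t}$ converges at time $0$, with bounded second moments, then it converges at all times to the unique solution of the McKean--Vlasov equation
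\begin{equation}\label{eq:MV}
\la X_t,f\ra=\la X_0,f\ra+\int_0^t\Big\{-\la X_u,V'f'\ra+\frac\gamma2\iint\frac{f'(x)-f'(x')}{x-x'}\,X_u(dx)X_u(dx')\Big\}du ,
\end{equation}
where $f\in C^2_c(\R)$. We are concerned with the regularity of $X_t$, and with the limit $Y$ of the fluctuation process $Y^N:=N(X^N-X)$. Both are studied through the Stieltjes transform $(\cS\mu)(z):=\la\mu,(\cdot-z)^{-1}\ra$. We write $U_t:=\cS X_t$.

\medskip
When $V$ is quadratic, $X_t$ is a rescaled free convolution with a semicircle law. Biane \cite{Bia} showed that it then has a $1/3$-H\"older density for every $t>0$. His proof uses an exact solution by characteristics, which is not available for other potentials. For these, boundedness of the density was obtained by Biane and Speicher \cite{BS} for free diffusions, and by Bertucci, Lasry and Lions \cite{BLL} for bounded Lipschitz $V'$. Unterberger \cite[Theorem 2.1]{Unt2} treats strictly convex polynomials: if $U_0$ is continuous up to the real axis, then so is $U_t$. The strongest result known to us is due to Pesce \cite{Pes}. For bounded Lipschitz $V'$ and $X_0$ with finite second moment, he proves that the density lies in $L^3_{loc}((0,\infty);C^{1/3})$, so that it is $1/3$-H\"older at \emph{almost} every time. He attributes the question of a quantitative form of Biane's theorem to P.-L.~Lions.

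\medskip
Gaussian fluctuations were established by Johansson \cite{Joh} at equilibrium, by Spohn \cite{Spo} for the dynamics on the circle, and by Israelsson \cite{Isr} and Bender \cite{Ben} for \eqref{eq:SDE} with quadratic $V$. Unterberger \cite{Unt1} proved convergence of $Y^N$ in $C([0,T],H^{-14})$ for convex $V\in C^{11}$. Huang and Landon \cite{HL} obtained a local law and a mesoscopic central limit theorem for short times, for potentials of class at least $C^4$. Lambert, Ledoux and Webb \cite{LLW} constructed the eigenfunctions of the linearized dynamics at a one-cut equilibrium.

The main result of \cite{Unt2} on fluctuations is a transport equation for the covariance kernel of $Y$ (Theorem 3.1 there), which is then solved at equilibrium (Theorem 3.2 there). Mallick, T\'ellez and van Wijland \cite{MTW} reach the same equilibrium formula by macroscopic fluctuation theory. For polynomial $V$ they notice an additional term in the equation, but argue that it does not contribute.

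\subsection{Main results}

\noindent{\bf (A)} Our principal result is Theorem \ref{th:reg}, a gradient estimate for \emph{every} solution of \eqref{eq:MV}. If $V'$ has modulus of continuity $\omega$ and, say, $\beta=2$, it gives for $0<y\le\sqrt t$
\[
|U_t'(a+\II y)|\le\frac{C}{y^{2/3}}\Big(\frac1{t^{2/3}}+\int_y^{\sqrt t}\frac{\omega(u)}{u^{4/3}}\,du\Big).
\]
The constant is absolute, nothing is assumed about $X_0$, and $V$ may depend on time. The consequences, valid at every positive time, are as follows (Corollary \ref{cor:reg}).
\begin{center}
\begin{tabular}{l|l}
regularity of $V'$ & modulus of continuity of $U_t$ and of the density\\ \hline
$C^\alpha$, $1/3<\alpha\le1$ & $O(h^{1/3})$\\
$C^{1/3}$ & $O(h^{1/3}\log(1/h))$\\
$C^\alpha$, $0<\alpha<1/3$ & $O(h^\alpha)$\\
Dini & $o(1)$
\end{tabular}
\end{center}
No line of this table can be improved (\S\ref{ss:example} and \S\ref{ss:opt}); the example for the second line uses a time-dependent potential. Thus the conclusion of \cite[Theorem 2.1]{Unt2} holds for $t>0$ with no continuity assumption on $U_0$, and with ``strictly convex polynomial'' replaced by the Dini condition. In the H\"older estimate of \cite{Pes}, $L^3$ in time becomes $L^\infty$, and Lipschitz becomes $C^\alpha$ for any $\alpha>1/3$.

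Characteristics are used as in \cite{Bia,HL,Unt2}, inside a first-contact argument of the kind familiar from \cite{KNV}. The new ingredient is a local length $r(t,z)\ge\Im z$ such that $|U_t'|\,r^{2/3}$ decreases along characteristics when $V=0$. At a first contact point, the potential is felt only through $\omega(r)$.

\bigskip\noindent{\bf (B)} The remaining results concern the fluctuations. Theorem \ref{th:CLT} gives the convergence of $Y^N$ when $V'\in H^s_{loc}$ for some $s>3/2$ and $V''$ is bounded below. It holds in $C([0,T],H^{-s'})$ for all $s'>s$, and $X_0$ may have atoms or disconnected support. The proof follows the Hilbert space approach of Fernandez and M\'el\'eard \cite{FM}. As in the modulated energy method \cite{Ser}, the norm is chosen so that the singular interaction has a sign. We do not claim that the threshold $3/2$ is optimal.

Theorem \ref{th:PDE} is the equation for the covariance kernel in this generality. It also \emph{corrects} \cite[Theorem 3.1]{Unt2}. The equation contains a non-local term, and we prove that for smooth $V$ this term cannot be dropped unless $V''''$ vanishes on the support. The term does not affect the leading singularity of the kernel: Theorem \ref{th:short}, which relies on {\bf (A)}, extends the short-distance asymptotics of \cite{Unt2} from equilibrium to arbitrary initial profiles. It does affect the macroscopic covariance. Theorem \ref{th:quartic} gives the correction to the formula of \cite{Unt2,MTW} for the quartic potential.

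\section{The McKean--Vlasov equation}

\noindent\emph{Notation.} Points of the upper half-plane $\Pi_+$ are written $z=a+\II y$, and $k=k_z$ is the function $x\mapsto(x-z)^{-1}$. When $t$ is understood, $\la\,\cdot\,\ra$ denotes integration against $X_t$.

\medskip\noindent{\bf Assumptions.} \emph{In this section $\gamma>0$ is arbitrary, and:}
\begin{itemize}\itshape
\item[(i)] $V'=V'_t(x)$ is locally bounded and left-continuous in $t$, and $|V'_t(x)-V'_t(x')|\le\omega(|x-x'|)$, where $\omega$ is continuous, concave and non-decreasing, with $\omega(0)=0$;
\item[(ii)] $(X_t)_{0\le t\le T}$ is a weakly continuous family of probability measures satisfying \eqref{eq:MV}.
\end{itemize}
If all the $X_t$ are supported in one compact interval, (i) is only needed on that interval, since $V'$ may be made constant on either side of it. This covers polynomial potentials with compactly supported solutions, which is the setting of \cite[\S2.2]{Unt2}.

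As $V'$ grows at most linearly, a cut-off argument allows us to take $f=k_z$, or any of its $z$-derivatives, in \eqref{eq:MV}. Since
\begin{equation}\label{eq:kk}
\frac{k'(x)-k'(x')}{x-x'}=k(x)k(x')\big(k(x)+k(x')\big),
\end{equation}
we get
\begin{equation}\label{eq:U}
\partial_tU=\gamma\,UU'+\la V'k^2\ra .
\end{equation}
This identity may be differentiated in $z$. In this section $\partial_t$ is a left derivative.

\subsection{An example: the closing of a gap}\label{ss:example}

Let $\gamma=1$, $V=0$ and $X_0=\frac12(\delta_{-1}+\delta_1)$. Then $U_0(z)=z/(1-z^2)$, and the method of characteristics gives $U_t(z-tU_0(z))=U_0(z)$. Taking $t=1$ and $z=\II\eta$, we find
\[
U_1\Big(\frac{\II\eta^3}{1+\eta^2}\Big)=\frac{\II\eta}{1+\eta^2},\qquad\text{hence}\qquad U_1(\II y)\sim\II y^{1/3}\quad(y\to0).
\]
This is the cusp described in \cite{Bia}. It shows that the exponent $1/3$ cannot be exceeded, however smooth $V$ is.

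For $t<1$ the origin lies in a gap of the support, and $U_t(z)=(1-t)^{-1}z+(1-t)^{-4}z^3+\cdots$. The size of the gap is measured by $r:=(\la x^{-2}\ra/\la x^{-4}\ra)^{1/2}=(1-t)^{3/2}$. Although $U'_t(0)$ blows up as $t\to1$, the product $U'_t(0)\,r^{2/3}$ stays equal to $1$. The proof below extends this product to all of $\Pi_+$.

\subsection{Regularity}\label{ss:reg}

\begin{Theorem}[gradient estimate]\label{th:reg}
There is an absolute constant $C$ such that, under the above Assumptions, for all $0<t\le T$, $0<\tau\le\gamma t$ and $a+\II y\in\Pi_+$,
\begin{equation}\label{eq:main}
|U'_t(a+\II y)|\le\frac{C}{y^{2/3}}\Big(\frac1{\tau^{2/3}}+\frac1\gamma\int_{y\wedge\sqrt\tau}^{\sqrt\tau}\frac{\omega(u)}{u^{4/3}}\,du\Big).
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor:reg}
If $\int_0^1\omega(u)\frac{du}u<\infty$, then $U$ extends continuously to $(0,T]\times\bar\Pi_+$, and for $t>0$ the measure $X_t$ has the continuous density $\rho_t=\frac1\pi\Im U_t|_\R$. If $\omega(u)=Lu^\alpha$ with $0<\alpha\le1$, then for $t\ge t_0>0$ and $z,z'\in\bar\Pi_+$ with $h:=|z-z'|\le\frac12$,
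\[
|U_t(z)-U_t(z')|\le C(\alpha,L,\gamma,t_0)\times
\begin{cases}h^{\min(\alpha,1/3)},&\alpha\ne1/3,\\ h^{1/3}\log(1/h),&\alpha=1/3.\end{cases}
\]
The constant depends neither on $X_0$ nor on $T$.
\end{Corollary}

\begin{proof}[Proof of the Corollary]
The right-hand side $\Gamma(y)$ of \eqref{eq:main} is non-increasing in $y$. Integrate $U'_t$ along the polygonal path $z\to z+\II h\to z'+\II h\to z'$. By Fubini's theorem,
\[
|U_t(z)-U_t(z')|\le3\int_0^h\Gamma(y)\,dy=9C\Big(\frac{h^{1/3}}{\tau^{2/3}}+\frac1\gamma\int_0^{\sqrt\tau}\frac{\omega(u)}u\min\Big(1,\frac hu\Big)^{1/3}du\Big).
\]
Take $\tau=\min(1,\gamma t_0)$. Under the Dini condition the bound tends to $0$ with $h$, uniformly in $t\ge t_0$. Since $U$ is continuous on $[0,T]\times\Pi_+$, the continuous extension follows, and Stieltjes inversion gives the density. For $\omega(u)=Lu^\alpha$, evaluate the last integral.
\end{proof}

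We now prove the theorem. Shifting and rescaling time, and dividing $V$ by $\gamma$, we may assume that $\gamma=1$ and that the estimate is wanted for $t=\tau=T$. Until the end of this subsection, all constants are absolute.

\bigskip\noindent{\bf A. The local length.}

\medskip\noindent Fix $t$ and set
\[
m_j:=\la|k|^j\ra,\qquad q:=m_2=\frac{\Im U}y,\qquad p:=U'=\la k^2\ra,\qquad\kappa:=q-p .
\]
Note that $|p|\le q$. From $k-\bar k=2\II y|k|^2$ we get
\begin{equation}\label{eq:kappa}
\kappa=-2\II y\la k^2\bar k\ra,\qquad 0<2y^2q^2\le2y^2m_4=\Re\kappa\le|\kappa|\le2q .
\end{equation}
Write $\kappa=|\kappa|e^{\II\psi}$ with $|\psi|<\pi/2$.

\begin{Definition}
Let $r:=y\sqrt{2q/|\kappa|}$ and $K:=|p|\,r^{2/3}$. We call $z\in\Pi_+$ a \emph{contact point} if $p(z)\ne0$ and, for some $\nu\ge2/3$, the following hold at $z$:
\[
\partial_a\log|p|+\nu\,\partial_a\log r=0,\qquad\partial_y\log|p|+\nu\,\partial_y\log r\le0 .
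\]
\end{Definition}

By \eqref{eq:kappa}, at every point of $\Pi_+$,
\begin{equation}\label{eq:r}
y\le r\le q^{-1/2},\qquad m_4\le q\,r^{-2},\qquad K\le r^{-4/3}.
\end{equation}
The next lemma says that at a contact point $|k|$ may be treated as if it were at most $1/r$, even when $r$ is much larger than $y$.

\begin{Lemma}\label{lem:contact}
At a contact point, $|\sin\psi|\le Cy/r$ and $m_j\le Cq\,r^{2-j}$ for $2\le j\le6$.
\end{Lemma}

\begin{proof}
Let $\sigma:=|\kappa|/q=2y^2/r^2$. If $\sigma\ge1/100$, then $r\le15y$, and the claims follow from $|\sin\psi|\le1$ and $|k|\le1/y$. Assume therefore that $\sigma<1/100$. Then $|p|\ge q/2$.

Put $\zeta:=\la k^3\bar k\ra/m_4$, so that $|\zeta|\le1$. We have $\partial_ak=k^2$, $\partial_yk=\II k^2$ and $k^3=k^2\bar k+2\II yk^3\bar k$. Together with \eqref{eq:kappa}, these give
\begin{equation}\label{eq:dqp}
y\partial_aq=-\Im\kappa,\qquad y\partial_yq=-\Re\kappa,\qquad y\partial_yp=\II y\partial_ap=-\kappa-2\zeta\Re\kappa .
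\end{equation}
Hence $y\partial_y\kappa=\kappa+(2\zeta-1)\Re\kappa$ and $y\partial_a\kappa=-\II(2\zeta+1)\Re\kappa$. Since $r^2=2y^2q/|\kappa|$, we obtain
\begin{align}
2y\,\partial_y\log r&=\Delta-\sigma\cos\psi,\label{eq:ry}\\
2y\,\partial_a\log r&=\cos\psi\sin\psi-2\cos\psi\,\Im(e^{-\II\psi}\zeta)-\sigma\sin\psi,\label{eq:ra}
\end{align}
where
\begin{equation}\label{eq:Delta}
\Delta:=1+\cos^2\psi-2\cos\psi\,\Re(e^{-\II\psi}\zeta)=\frac1{m_4}\Big\la\big|e^{-\II\psi}k/\bar k-\cos\psi\big|^2\,|k|^4\Big\ra .
\end{equation}

By \eqref{eq:dqp}, both $y|\partial_a\log|p||$ and $y|\partial_y\log|p||$ are at most $3|\kappa|/|p|\le6\sigma$. The contact conditions thus give $y\partial_y\log r\le9\sigma$ and $y|\partial_a\log r|\le9\sigma$. By \eqref{eq:ry}, $\Delta\le19\sigma<1/4$.

The second expression in \eqref{eq:Delta} shows that $1-\cos\psi\le\sqrt\Delta$ and $|\Im(e^{-\II\psi}\zeta)|\le\sqrt\Delta$. So $\cos\psi\ge1/2$, and \eqref{eq:ra} yields $|\sin\psi|\le C\sqrt\sigma$. This is the first claim. Next,
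\[
2y|k|=|k/\bar k-1|\le\big|e^{-\II\psi}k/\bar k-\cos\psi\big|+|\sin\psi| .
\]
Squaring and integrating against $|k|^4X_t$, we get $4y^2m_6\le2(\Delta+\sin^2\psi)m_4\le C\sigma m_4$. With \eqref{eq:r}, this proves the second claim for even $j$. The odd cases follow by the Cauchy--Schwarz inequality.
\end{proof}

\bigskip\noindent{\bf B. Evolution along characteristics.}

\medskip\noindent Define the derivative
\[
D:=\partial_t-\big(\Re U+V'_t(a)\big)\partial_a-(\Im U)\,\partial_y .
\]
It will be used at a single point only, so the roughness of its coefficients is harmless.

\begin{Lemma}\label{lem:D}
There is an absolute constant $C_1$ such that, if $t>0$ and $z$ is a contact point for $X_t$, then at $(t,z)$
\[
D\log r\le-\frac q2+C_1\frac{\omega(r)}r,\qquad DK\le C_1\,q\,\frac{\omega(r)}{r^{1/3}} .
\]
\end{Lemma}

\begin{proof}
Let $b(x):=V'_t(x)-V'_t(a)$. We have $Dy=-qy$, and \eqref{eq:U} gives $DU=\la bk^2\ra$. Using also the $z$-derivative of \eqref{eq:U}, we find
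\[
Dp=p^2+2\la bk^3\ra,\qquad Dq=q^2+\la b(k+\bar k)|k|^2\ra,\qquad D\kappa=(q+p)\kappa-\mathcal E,
\]
where
\[
\mathcal E:=\la bk(k-\bar k)(2k+\bar k)\ra=2\II y\,\big\la b|k|^2(2k^2+|k|^2)\big\ra,\qquad\Re\mathcal E=-8y^2\la b|k|^4\Re k\ra .
\]
By concavity, $|b|\le\omega(1/|k|)\le\omega(r)\big(1+\frac1{r|k|}\big)$. Lemma \ref{lem:contact} therefore gives
\[
\la|b||k|^j\ra\le C\omega(r)\,q\,r^{2-j},\qquad j=3,4,5 .
\]
Since $|\kappa|=2qy^2/r^2$ and $|\sin\psi|\le Cy/r$, it follows that
\[
\Big|\Re\frac{\mathcal E}\kappa\Big|\le\frac{|\Re\mathcal E|+|\sin\psi|\,|\mathcal E|}{|\kappa|}\le\frac{Cr^2}{qy^2}\Big(y^2\,\frac{\omega(r)q}{r^3}+\frac yr\cdot y\,\frac{\omega(r)q}{r^2}\Big)\le C\frac{\omega(r)}r .
\]
Thus $D\log q=q+O(\omega(r)/r)$ and $D\log|\kappa|=q+\Re p+O(\omega(r)/r)$, so that
\[
D\log r=-q-\tfrac12\Re p+O\Big(\frac{\omega(r)}r\Big),\qquad D\log|p|=\Re p+O\Big(\frac{q}{|p|}\,\frac{\omega(r)}r\Big).
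\]
As $|p|\le q$, the first inequality follows. Moreover,
\[
D\log K=-\tfrac23(q-\Re p)+O\Big(\frac{q}{|p|}\,\frac{\omega(r)}r\Big).
\]
The first term is negative. Multiplying by $K=|p|r^{2/3}$ gives the second inequality.
\end{proof}

\bigskip\noindent{\bf C. The barrier.}

\medskip\noindent Let $B:=\max(16,8C_1)$, and define
\[
G(r):=\int_{r\wedge\sqrt T}^{\sqrt T}\frac{\omega(u)}{u^{4/3}}\,du,\qquad F(t,r):=B\Big(\frac1{(t^{1/3}+r^{2/3})^2}+G(r)\Big).
\]
We claim that $K<F(t,r)$ everywhere on $[0,T]\times\Pi_+$. Since $r\ge y$, the claim gives $|U'_T|\le By^{-2/3}(T^{-2/3}+G(y))$, which is \eqref{eq:main}.

Consider a point where $K\ge F$. By \eqref{eq:r}, $Br^{4/3}\le(t^{1/3}+r^{2/3})^2$, so $3r^{2/3}\le t^{1/3}$. In particular $t>0$ and $2r\le\sqrt T$. It follows that $F\ge9t^{-2/3}$, and that $G(r)\ge\omega(r)\int_r^{2r}u^{-4/3}du\ge\frac12\omega(r)r^{-1/3}$. As $qr^{2/3}\ge K\ge F$, we conclude that at such a point
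\begin{equation}\label{eq:touch}
q\,r^{2/3}\ge9\,t^{-2/3},\qquad q\ge\frac B2\,\frac{\omega(r)}r,\qquad q\ge\frac1T .
\end{equation}

Suppose that the claim fails. Then, for some $\eta>0$, the closed set
\[
\{(t,z):\ 0\le t\le T,\ y\ge\eta,\ K\ge F\}
\]
is not empty. The family $(X_t)_{t\le T}$ is tight, so $q\to0$ as $|z|\to\infty$ with $y\ge\eta$, uniformly in $t$. By \eqref{eq:touch}, the set is compact. Choose in it a point $(t,z)$ with $t$ minimal; recall that $t>0$.

At this point $K=F$, while $K\le F$ on $[0,t]\times\{y\ge\eta\}$. Hence
\[
\partial_t(K-F)\ge0,\qquad\partial_a(K-F)=0,\qquad\partial_y(K-F)\le0 .
\]
The last relation holds whether $y>\eta$ or $y=\eta$. Since $\Im U>0$, we get $D(K-F)\ge0$. The two spatial relations also say that $z$ is a contact point, with $\nu=\frac23-r\partial_rF/F\ge\frac23$.

By Lemma \ref{lem:D} and \eqref{eq:touch}, $D\log r\le-q/4$. Therefore
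\[
D\big(G(r)\big)\ge\frac q4\,\frac{\omega(r)}{r^{1/3}},\qquad D\big(t^{1/3}+r^{2/3}\big)\le\frac13t^{-2/3}-\frac16qr^{2/3}<0 .
\]
So $DF>\frac B4\,q\,\omega(r)r^{-1/3}\ge DK$, a contradiction. Theorem \ref{th:reg} is proved.\qed

\subsection{Optimality}\label{ss:opt}

The case $\alpha>1/3$ was settled in \S\ref{ss:example}. Here we treat the other cases, with $\gamma=1$.

\begin{Proposition}\leavevmode
\begin{itemize}
\item[(i)] For $0<\alpha<1$, every compactly supported $\alpha$-H\"older probability density is a stationary solution of \eqref{eq:MV} for some $\alpha$-H\"older $V'$.
\item[(ii)] If $\int_0^1\omega(u)\frac{du}u=\infty$, there is a convex $V$, with $V'$ of modulus $O(\omega)$, for which \eqref{eq:MV} has an unbounded stationary density.
\item[(iii)] There is a solution on a bounded interval $[0,T_*)$, with a time-dependent $V'$ of modulus $u^{1/3}$, such that for some $c>0$ and some sequences $t_n\uparrow T_*$, $y_n\downarrow0$,
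\[
|U'_{t_n}(\II y_n)|\ge c\,y_n^{-2/3}\log(1/y_n).
\]
\end{itemize}
\end{Proposition}

Since $U_t'(\II y)=\int(\rho_t(x)-\rho_t(0))(x-\II y)^{-2}dx$, the densities $\rho_{t_n}$ in (iii) have no common modulus of continuity which is $o(h^{1/3}\log(1/h))$.

\begin{proof}
A density $\rho\in L^2$ is stationary as soon as $V'(x)=\mathrm{p.v.}\int\frac{\rho(x')}{x-x'}dx'$ almost everywhere on its support. For (i), define $V'$ on $\R$ by this formula; it is $\alpha$-H\"older by Privalov's theorem.

For (ii), let $V'(x):=\lambda\sgn(x)\,\omega(|x|)$. As $V'$ is odd, the inversion formula for the finite Hilbert transform \cite[\S4.3]{Tri} shows that
\[
\rho(x):=\frac{\sqrt{1-x^2}}{\pi^2}\int_{-1}^1\frac{V'(x)-V'(x')}{x-x'}\,\frac{dx'}{\sqrt{1-x'^2}},\qquad|x|<1,
\]
lies in $L^2$ and satisfies the above relation on $(-1,1)$. It is non-negative, and has mass $1$ for a suitable $\lambda>0$. By Fatou's lemma, $\rho(x)\to\infty$ as $x\to0$.

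\medskip
For (iii) we close a gap as in \S\ref{ss:example}, and use the potential to increase $K$ by a fixed amount at each dyadic scale. All measures will be even. Put
\[
\mu_j:=\la x^{-2j}\ra,\quad q:=\mu_1,\quad r:=\sqrt{\mu_1/\mu_2},\quad K:=qr^{2/3},\quad\chi_2:=\frac{\mu_1\mu_3}{\mu_2^2},\quad\chi_3:=\frac{\mu_1^2\mu_4}{\mu_2^3}.
\]
Let $\mathsf E$ denote the mean under the probability measure $x^{-2}X_t(dx)/\mu_1$, and let $v:=r^2/x^2$. Then $\mathsf Ev=1$, $\mathsf Ev^2=\chi_2$ and $\mathsf Ev^3=\chi_3\ge\chi_2^2$.

Let $X_0$ be the even measure giving mass $1/(3L^2)$ to $\{\pm1\}$ and the rest to $\{\pm L\}$. As $L\to\infty$ we have $\chi_2(0)\to4$, so we may fix $L$ with $\chi_2(0)\ge5/2$. Set $M:=\max(\chi_3(0),64)$, $r_n:=2^{-n}r(0)$ and $t_0:=0$. Suppose the solution has been built up to a time $t_n$ at which $r=r_n$, all the $\mu_j$ are finite, and
\begin{equation}\label{eq:ind}
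\chi_2\ge5/2,\qquad\chi_3\le M,\qquad K\ge K(0).
\end{equation}
Continue it with
\[
V'(x)=-x\,g(x),\qquad g(x):=\frac{\ell\,\varrho^2}{x^2+\varrho^2},\qquad\varrho^2:=\frac{r_n^2}{16M},\qquad\ell:=\eps\,r_n^{-2/3}.
\]
Here $\eps\in(0,1]$ is small, depending only on $K(0)$. The solution exists and is unique \cite{LLX}, hence even. Also $|V'(x)-V'(x')|\le\ell\min(|x-x'|,\varrho)\le|x-x'|^{1/3}$.

Let $F_j:=\la(x^2+\theta)^{-j}\ra$ for $\theta>0$, so that $U(\II\sqrt\theta)=\II\sqrt\theta F_1$. Writing \eqref{eq:U} on the imaginary axis and differentiating in $\theta$, we get
\[
\partial_tF_j=j\sum_{i+i'=j+1}F_iF_{i'}-j\theta\sum_{i+i'=j+2}F_iF_{i'}-2j\Big\la\frac{x^2g}{(x^2+\theta)^{j+1}}\Big\ra\qquad(i,i'\ge1).
\]
The last two terms are negative. So $\partial_tF_1\le F_1^2$, and by induction on $j$ each $F_j$ is bounded, uniformly in $\theta$, on compact subsets of $[t_n,t_n+1/q(t_n))$. Letting $\theta\to0$ there gives
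\[
\dot\mu_j=j\sum_{i+i'=j+1}\mu_i\mu_{i'}-2j\la g\,x^{-2j}\ra .
\]
Since $0\le g\le\ell$, we deduce, with absolute implied constants,
\[
\frac{\dot q}q=q+O(\ell),\quad\frac{\dot r}r=-\frac32q+O(\ell),\quad\frac{\dot\chi_2}{\chi_2}=q\Big(\frac3{\chi_2}-1\Big)+O(\ell),\quad\frac{\dot\chi_3}{\chi_3}=q\Big(\frac{8\chi_2}{\chi_3}-2\Big)+O(\ell).
\]
Now $\ell/q(t_n)=\eps/K(t_n)\le\eps/K(0)$. For small $\eps$ it follows that $q$ increases, that $-2q\le\dot r/r\le-q$, that $\dot\chi_2>0$ when $\chi_2=5/2$, and that $\dot\chi_3<0$ when $\chi_3=M$. So the first two inequalities in \eqref{eq:ind} persist, and $r$ reaches $r_{n+1}$ at a time $t_{n+1}\le t_n+\log2/q(t_n)$.

On $[t_n,t_{n+1}]$, the ratio $\delta:=\varrho^2/r^2$ lies in $[\frac1{16M},\frac1{4M}]$. As $K^3=\mu_1^4/\mu_2$,
\[
3\frac{\dot K}K=4\,\mathsf E[g\,(v-2)]=4\ell\delta\,\mathsf E\Big[\frac{v(v-2)}{1+\delta v}\Big]\ge4\ell\delta\,(\chi_2-2-\delta\chi_3)\ge\frac{\ell}{16M}.
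\]
So $K$ increases, which completes the induction. Since $\ell K\ge\eps q/2\ge-\eps\dot r/(4r)$, we also get $K(t_n)\ge cn$. The time steps are summable, because $q(t_n)\ge K(0)r_n^{-2/3}$. Finally, with $y_n:=r_n/2$,
\[
U'_{t_n}(\II y_n)=\Big\la\frac{x^2-y_n^2}{(x^2+y_n^2)^2}\Big\ra\ge\mu_1-3y_n^2\mu_2=\frac14K(t_n)\,r_n^{-2/3}.\qedhere
\]
\end{proof}

\section{Covariance kernel of the fluctuation process}

We use the notation of \cite{Unt2}. With $\Cov$ extended bilinearly to complex variables, let
\[
\Lambda(t_1,z_1;t_2,z_2):=\Cov\big((\cS Y_{t_1})(z_1),(\cS Y_{t_2})(z_2)\big),\qquad z_1,z_2\in\C\setminus\R .
\]
Its boundary values at $z_1=x_1+\II0$, $z_2=x_2\pm\II0$ are distributions, denoted by $g^{+,\pm}$. By Plemelj's formula, the covariance kernel of $Y$ itself is $-\frac1{2\pi^2}\Re(g^{+,+}-g^{+,-})$.

\subsection{General framework}

\subsubsection{Assumptions}

Fix $\beta\ge1$, $T>0$ and $s>3/2$.

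\medskip\noindent{\bf Assumptions on the potential.} \emph{$V$ does not depend on time, $V'\in H^s_{loc}(\R)$, and $V''$ is bounded below.} In particular $V\in C^2$.

\medskip\noindent{\bf Assumptions on the initial measure.} \emph{The initial positions are distinct and independent of the Brownian motions. With probability tending to $1$, they lie in a fixed compact interval, which also supports the probability measure $X_0$. Finally, $Y^N_0$ converges in law in $H^{-s}(\R)$ to some $Y_0$ with $\E\|Y_0\|^2_{H^{-s}}<\infty$.}

\medskip
There is then a compact interval $I$ such that, with probability tending to $1$, all particles stay in the interior of $I$ up to time $T$. We recall the argument of \cite[Proposition 2.5]{HL}. Let $(\eta^i_t)$ solve \eqref{eq:SDE} with $V=0$ and with the same noise and initial positions. By \cite[Lemma 4.3.17]{AGZ}, $\max_i|\eta^i_T|$ is bounded by a constant with probability tending to $1$. The extreme particles have outward drift, so a bound $R_1$ of this kind holds on all of $[0,T]$. At an index where $|\lambda^i-\eta^i|$ is maximal, the interaction does not increase this distance. So $\delta:=\max_i|\lambda^i-\eta^i|$ satisfies $\dot\delta\le|\inf V''|\,\delta+\sup_{[-R_1,R_1]}|V'|$, and Gronwall's lemma gives $I$.

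It follows that $X_t$ is supported in $I$ for $t\le T$, so Corollary \ref{cor:reg} applies with $\alpha=1$. We stop $Y^N$ when a particle reaches $\partial I$, and set it to $0$ if a particle starts outside $I$. This does not affect limits in law. Then $Y^N$ takes its values in
\[
\cH:=\{Y\in H^{-s}(\R)\text{ real}:\ \operatorname{supp}Y\subset I,\ \la Y,1\ra=0\},
\]
and only the values of $V'$ near $I$ matter. With $\hat Y(\xi):=\la Y,e^{-\II\xi\cdot}\ra$, we equip $\cH$ with the norm
\begin{equation}\label{eq:norm}
\|Y\|^2:=\int_\R m(\xi)|\hat Y(\xi)|^2d\xi,\qquad m(\xi):=|\xi|^{-1}(1+|\xi|)^{1-2s}.
\end{equation}
It is equivalent to the $H^{-s}$ norm, because $|\hat Y(\xi)|\le C|\xi|\,\|Y\|_{H^{-s}}$ for $Y\in\cH$ and $|\xi|\le1$.

\subsubsection{Convergence of the fluctuation process}

For a probability measure $\mu$ on $I$, let
\[
\cL[\mu]f(x):=-V'(x)f'(x)+\gamma\int\frac{f'(x)-f'(x')}{x-x'}\,\mu(dx'),\qquad\cL_t:=\cL[X_t].
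\]

\begin{Theorem}[central limit theorem]\label{th:CLT}
For every $s'>s$, $Y^N$ converges in law in $C([0,T],H^{-s'})$ to a process $Y$. The paths of $Y$ are bounded in $\cH$, and $\sup_{t\le T}\E\|Y_t\|^2<\infty$. For smooth $f$,
\begin{equation}\label{eq:SPDE}
\la Y_t,f\ra=\la Y_0,f\ra+\int_0^t\Big\{\la Y_u,\cL_uf\ra+\frac{1-\gamma}2\la X_u,f''\ra\Big\}du+M_t(f).
\end{equation}
Here $M$ is a centred Gaussian process with $\E[M_t(f)M_{t'}(g)]=\int_0^{t\wedge t'}\la X_u,f'g'\ra du$, whose increments after time $t$ are independent of $(Y_u)_{u\le t}$. Given the law of $Y_0$, these properties determine the law of $Y$. If $Y_0$ is Gaussian, then so is $Y$.
\end{Theorem}

\begin{proof}
\emph{Energy estimate.} Let $\bar X^N:=\frac12(X^N+X)$. Up to the stopping time, It\^o's formula and \eqref{eq:MV} give
\begin{equation}\label{eq:Ito}
d\la Y^N,f\ra=\Big\{\la Y^N,\cL[\bar X^N]f\ra+\frac{1-\gamma}2\la X^N,f''\ra\Big\}dt+dM^N(f),
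\end{equation}
where $dM^N(f)=N^{-1/2}\sum_if'(\lambda^i)dW^i$. Since $s>3/2$, the function $\mathcal G(x):=\int(\cos\xi x-1)m(\xi)d\xi$ is $C^2$. So $\|Y^N_t\|^2=\iint\mathcal G(x-x')Y_t^N(dx)Y_t^N(dx')$ is a $C^{1,2}$ function of time and positions. With $\phi:=\mathcal G*Y^N$, It\^o's formula shows that its drift is
\[
2\la Y^N,\cL[\bar X^N]\phi\ra+(1-\gamma)\la X^N,\phi''\ra-\mathcal G''(0).
\]
By Lemma \ref{lem:energy} in the Appendix, and since $2\bar X^N\ge X^N$, this is at most
\[
C\|Y^N\|^2+\big\la X^N,-c\gamma(\phi'')^2+(1-\gamma)\phi''\big\ra-\mathcal G''(0)\le C_2\big(1+\|Y^N\|^2\big),
\]
with $C_2$ independent of $N$. Thus, conditionally on the initial positions, $e^{-C_2t}(1+\|Y^N_t\|^2)$ is a non-negative supermartingale. In particular $\sup_{t\le T}\|Y^N_t\|$ is bounded in probability.

\medskip\emph{Tightness.} For smooth $f$, the drift in \eqref{eq:Ito} is bounded by $C_f(1+\|Y^N\|)$, and the bracket of $M^N(f)$ has derivative at most $C_f$. So $\la Y^N,f\ra$ is tight in $C([0,T])$. Closed balls of $\cH$ are compact in $H^{-s'}$, and on such a ball the topology is generated by countably many smooth test functions. Hence $Y^N$ is tight in $C([0,T],H^{-s'})$, and every limit point $Y$ has bounded paths in $\cH$.

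For $\chi\ge0$ continuous with compact support, the supermartingale property gives
\[
\E\big[\chi(\|Y_0^N\|)\,\|Y^N_t\|^2\big]\le e^{C_2t}\,\E\big[\chi(\|Y_0^N\|)(1+\|Y^N_0\|^2)\big].
\]
Let $N\to\infty$, using lower semicontinuity of the norm on the left, and then let $\chi\uparrow1$. This gives $\E\|Y_t\|^2\le e^{C_2t}(1+\E\|Y_0\|^2)$.

\medskip\emph{The limit equation.} Replacing $\bar X^N=X+Y^N/(2N)$ by $X$, and $X^N$ by $X$, changes the drift in \eqref{eq:Ito} by $O((1+\|Y^N\|^2)/N)$. Moreover $\cL_uf$ is bounded in $H^s$ near $I$. So $M^N(f)$ converges, jointly with $Y^N$, to the process $M(f)$ defined by \eqref{eq:SPDE}. The bracket of $M^N(f)$ tends to $\int_0^t\la X_u,f'^2\ra du$. Passing to the limit in the bounded exponential martingale of $\II M^N(f)$, we get for real $f$ and $t<t'$
\[
\E\big[e^{\II(M_{t'}(f)-M_t(f))}\,\big|\,(Y_u)_{u\le t}\big]=\exp\Big(-\frac12\int_t^{t'}\la X_u,f'^2\ra du\Big).
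\]
This proves the assertions about $M$.

\medskip\emph{Uniqueness.} Let $Z$ be the difference of two bounded paths solving \eqref{eq:SPDE} with the same data $(Y_0,M)$. Then $\la Z_t,f\ra=\int_0^t\la Z_u,\cL_uf\ra du$. Let $\chi$ be smooth, non-increasing and compactly supported on $[0,\infty)$, with $\chi(0)=1$. We apply Lemma \ref{lem:energy} with $h(\xi)=(1+\xi)^{1-2s}\chi(\xi/n)$, and call $\phi_u$ the function it associates with $Z_u$. This gives
\[
\int m(\xi)\chi(|\xi|/n)|\hat Z_t(\xi)|^2d\xi=2\int_0^t\la Z_u,\cL_u\phi_u\ra du\le C\int_0^t\|Z_u\|^2du,
\]
with $C$ independent of $n$. Letting $n\to\infty$ and using Gronwall's lemma, we get $Z=0$. Two solutions whose data have the same law can be coupled so that their data coincide, so they have the same law. This proves convergence.

\medskip\emph{Gaussianity.} Let $Y_0$ be Gaussian, and let $Y^{(1)},Y^{(2)},\dots$ be independent copies of $Y$. The process $\E Y+n^{-1/2}\sum_{j\le n}(Y^{(j)}-\E Y)$ solves \eqref{eq:SPDE} with data distributed as $(Y_0,M)$. So it has the law of $Y$ for every $n$, and the classical central limit theorem shows that this law is Gaussian.
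\end{proof}

\subsection{PDE for the covariance kernel}

Define
\[
\Theta^\pm(t_1,x_1;t_2,x_2):=\Cov\Big(\Big\la Y_{t_1},\frac{V'(\cdot)-V'(x_1)}{\cdot-x_1}\Big\ra,\ (\cS Y_{t_2})(x_2\pm\II0)\Big).
\]
When $V$ is not smooth, the first entry is understood as the distribution $\cS(V'Y_{t_1})(x_1+\II0)-V'(x_1)(\cS Y_{t_1})(x_1+\II0)$. This makes sense because $Y\mapsto(\cS Y)(\cdot\pm\II0)$ is a bounded Fourier multiplier, and multiplication by $V'$ preserves $H^{-s}_{loc}$. The product $U_{t_1}(x_1+\II0)\,g^{+,\pm}$ denotes the boundary value of the holomorphic function $U_{t_1}\Lambda$, which grows at most polynomially near the real axes.

\begin{Theorem}[hydrodynamic fluctuation equation]\label{th:PDE}\leavevmode
\begin{itemize}
\item[(i)] For $t_1>t_2$, in the sense of distributions,
\begin{equation}\label{eq:PDE}
\partial_{t_1}g^{+,\pm}=\partial_{x_1}\Big(\Big(\frac\beta2U_{t_1}(x_1+\II0)+V'(x_1)\Big)g^{+,\pm}\Big)+\partial_{x_1}\Theta^\pm .
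\end{equation}
\item[(ii)] The last term vanishes if $V$ is quadratic. On the other hand, let $V$ be smooth, $0<t_2<T$, $\rho_{t_2}(x_1)>0$ and $V''''(x_1)\ne0$. Then $\partial_{x_1}\Theta^\pm(t_1,x_1;t_2,\cdot)\ne0$ for all $t_1\ge t_2$ close enough to $t_2$.
\end{itemize}
\end{Theorem}

\noindent{\bf Remark.} The equation in \cite[Theorem 3.1]{Unt2} lacks the term $\partial_{x_1}\Theta^\pm$. Its transport term is also printed with the opposite sign, although the solution in \cite[Theorem 3.2]{Unt2} corresponds to the sign in \eqref{eq:PDE}.

\begin{proof}
(i) By \eqref{eq:kk}, $\cL_tk_z=\partial_z\big(\gamma U_t(z)k_z+V'k_z\big)$. Let $\Xi$ be a square integrable function of $Y_{t_2}$. It is independent of the later increments of $M$. So \eqref{eq:SPDE} gives, for $t>t_2$,
\begin{equation}\label{eq:PDEz}
\partial_t\Cov\big((\cS Y_t)(z),\Xi\big)=\partial_z\Big(\gamma U_t(z)\Cov\big((\cS Y_t)(z),\Xi\big)+\Cov\big(\cS(V'Y_t)(z),\Xi\big)\Big).
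\end{equation}
Choose $\Xi=(\cS Y_{t_2})(z_2)$ and take boundary values.

(ii) Let
\[
f(x):=\partial_{x_1}\frac{V'(x)-V'(x_1)}{x-x_1}=\int_0^1(1-\theta)V'''\big(x_1+\theta(x-x_1)\big)d\theta .
\]
For quadratic $V$ we have $f=0$. In general, by Plemelj's formula, the imaginary part of $\partial_{x_1}\Theta^\pm$ is the distribution $\pm\pi\Cov(\la Y_{t_1},f\ra,Y_{t_2})$. Test it against $f$. By continuity in $t_1$, it is enough to show that $\Var\la Y_{t_2},f\ra>0$.

Since $f'(x_1)=V''''(x_1)/6\ne0$, we have $\la X_{t_2},f'^2\ra>0$. By \eqref{eq:SPDE},
\[
\la Y_{t_2},f\ra=\la Y_{t_2-\delta},f\ra+\big(M_{t_2}(f)-M_{t_2-\delta}(f)\big)+O_{L^2}(\delta),
\]
and the first two terms are independent. So the standard deviation is at least $c\sqrt\delta-C\delta$, which is positive for small $\delta$.
\end{proof}

\subsection{Short-distance asymptotics: the general case}

\begin{Theorem}\label{th:short}
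Let $V\in C^3$, and let the Assumptions hold with $s=2$. Let $0<t<T$ and $\rho_t(x)>0$, and put $w:=\gamma U_t(x+\II0)+V'(x)$. For $\theta\ge0$, $\zeta_1\in\Pi_+$ and $\zeta_2\in\C\setminus\R$,
\[
\lim_{\eps\to0^+}\eps^2\Lambda(t+\eps\theta,x+\eps\zeta_1;t,x+\eps\zeta_2)=
\begin{cases}-\dfrac2{\beta\,(\zeta_1-\zeta_2+w\theta)^2},&\Im\zeta_2<0,\\[2mm] 0,&\Im\zeta_2>0.\end{cases}
\]
\end{Theorem}

The density kernel attached to this limit is $-\frac1{\beta\pi^2}\Re(\delta x+w\,\delta t)^{-2}$. Here $\Im w=\gamma\pi\rho_t(x)$, and $-\Re w$ is the local velocity of the gas. At equilibrium $\Re w=0$, and for $\beta=2$ we recover the formula of \cite{Unt2}.

\begin{proof}
By conjugation, it is enough to describe $(\cS Y_{t'})(x+\eps\zeta)$ for $\zeta\in\Pi_+$ and $t'=t+\eps\theta$. Solve backwards from time $t'$ the equations
\[
\dot z_u=-\big(\gamma U_u(z_u)+V'(a_u)+\II y_uV''(a_u)\big),\qquad\dot J_u=-\big(\gamma U'_u(z_u)+V''(a_u)\big)J_u,
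\]
with $z_{t'}=x+\eps\zeta$ and $J_{t'}=1$. By Corollary \ref{cor:reg}, the first vector field is continuous at $(t,x)$, with value $-w$. So there is $\delta>0$ such that, for small $\eps$, the solution exists on $[t-\delta,t']$ and satisfies $|\dot z_u+w|\le\frac12\Im w$. In particular $y_u\ge c(\eps+t'-u)$. Theorem \ref{th:reg} gives $|U'_u(z_u)|\le Cy_u^{-2/3}$, whence
\begin{equation}\label{eq:J}
|\log J_u|\le C(t'-u)^{1/3}.
\end{equation}

Put $f_u:=J_uk_{z_u}$. The formula for $\cL_uk_z$ in the previous proof gives
\[
(\partial_u+\cL_u)f_u=J_uR_u,\qquad R_u(x'):=\frac{V'(x')-V'(a_u)-V''(a_u)(x'-a_u)}{(x'-z_u)^2}.
\]
Near $I$, the function $R_u$ and its first two derivatives are $O(|k_{z_u}|^2)$. So its $H^2$ norm there is $O(y_u^{-3/2})$. Let $\tilde Y:=Y-\E Y$. Applying \eqref{eq:SPDE} to the time-dependent test function $f_u$, we get
\[
(\cS\tilde Y_{t'})(x+\eps\zeta)=\la\tilde Y_{t-\delta},f_{t-\delta}\ra+\int_{t-\delta}^{t'}J_u\la\tilde Y_u,R_u\ra du+\int_{t-\delta}^{t'}dM_u(f_u).
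\]
By Theorem \ref{th:CLT}, the first two terms have $L^2$ norms $O(1)$ and $O(\eps^{-1/2})$. Since $\rho$ is bounded for $u\ge t-\delta$, the third has second moment at most $C\int y_u^{-3}du=O(\eps^{-2})$.

Apply this at both points, labelled $1$ and $2$. Only the Wiener integrals contribute to the limit, so
\[
\eps^2\Lambda=\eps^2\int_{t-\delta}^tJ^{(1)}_uJ^{(2)}_u\int\frac{\rho_u(x')\,dx'}{(x'-z^{(1)}_u)^2(x'-z^{(2)}_u)^2}\,du+o(1).
\]
Substitute $u=t-\eps\vartheta$ and $x'=x+\eps\xi$. For fixed $\vartheta$, we have $J_u^{(j)}\to1$ by \eqref{eq:J}, and $(z^{(j)}_u-x)/\eps\to\alpha_j$. Here $\alpha_1=\zeta_1+w(\theta+\vartheta)$, while $\alpha_2$ equals $\zeta_2+w\vartheta$ if $\Im\zeta_2>0$ and $\zeta_2+\bar w\vartheta$ if $\Im\zeta_2<0$. The rescaled inner integral is $O((1+\vartheta)^{-3})$. By dominated convergence,
\[
\eps^2\Lambda\to\rho_t(x)\int_0^\infty d\vartheta\int_\R\frac{d\xi}{(\xi-\alpha_1)^2(\xi-\alpha_2)^2}.
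\]
The inner integral vanishes if $\Im\zeta_2>0$. Otherwise it equals
\[
-4\pi\II\,\big(\zeta_1-\zeta_2+w\theta+2\II\gamma\pi\rho_t(x)\vartheta\big)^{-3},
\]
and integration in $\vartheta$ gives the result.
\end{proof}

\subsection{Solution of the PDE in the stationary quartic case}

Let $V(x)=\frac14x^4+\frac c2x^2$. Define $A>0$ by $\frac38A^4+\frac c2A^2=\gamma$, and assume that $c+A^2/2>0$, as is the case for $c\ge0$. Put $\mu:=\sqrt{c+A^2/2}$ and $\nu:=\sqrt{\mu^2+A^2}$. We take for $X_0$ the equilibrium measure. Then $X_t=X_0$ and (see \cite{Joh,Unt2})
\[
w(z):=\gamma U(z)+V'(z)=(z^2+\mu^2)\sqrt{z^2-A^2}.
\]

Let $\Phi_t$ be the flow of $\dot z=w(z)$. The variable $S=z/\sqrt{z^2-A^2}$ maps $\Pi_+$ conformally onto $\{\Re S>0\}\setminus[1,\infty)$ and satisfies $\dot S=\mu^2-\nu^2S^2$. Hence
\[
S_t=\frac\mu\nu\cdot\frac{\nu S_0+\mu\tanh(\mu\nu t)}{\mu+\nu S_0\tanh(\mu\nu t)} .
\]
This map preserves the slit half-plane, so $\Phi_t:\Pi_+\to\Pi_+$ is defined for all $t\ge0$. On the imaginary axis, $-\II\Phi_t(\II y)$ increases, as $y\to\infty$, to
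\[
\varphi(t):=\frac{\mu\cosh(\mu\nu t+\theta_0)}{\sqrt{\sinh(\mu\nu t)\sinh(\mu\nu t+2\theta_0)}},\qquad\text{where }\sinh\theta_0=\mu/A .
\]
Note that $\varphi(t)\sim(2t)^{-1/2}$ as $t\to0$.

\begin{Theorem}[quartic covariance kernel]\label{th:quartic}
For $f$ real and smooth, let $H_t(z):=w(z)\Cov\big((\cS Y_t)(z),\la Y_0,f\ra\big)$. Then, for $z\in\Pi_+$,
\begin{equation}\label{eq:quartic}
H_t(z)=H_0(\Phi_t(z))+\int_0^tc_1(t-u)\,w(\Phi_u(z))\,du .
\end{equation}
The function $c_1(t)=\Cov(\la Y_t,x\ra,\la Y_0,f\ra)$ is the unique continuous solution of the Abel-type equation
\begin{equation}\label{eq:Abel}
\int_0^tc_1(t-u)\,\varphi(u)\,du=-\int_0^t\Im H_0(\II\varphi(u))\,du .
\end{equation}
\end{Theorem}

\noindent{\bf Remark.} When $Y_0$ has Johansson's equilibrium covariance, the first term of \eqref{eq:quartic} is the formula of \cite[Theorem 3.2]{Unt2} and \cite{MTW}. For even $f$, symmetry gives $c_1=0$ and that formula is exact. For $f(x)=x$ we have $c_1(0)=\Var\la Y_0,x\ra>0$, so the second term is present already at first order in $t$.

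\begin{proof}
We have $\cS(V'Y)(z)=V'(z)(\cS Y)(z)+z\la Y,x\ra+\la Y,x^2\ra$. So \eqref{eq:PDEz} reads $\partial_tH_t=wH'_t+c_1(t)w$. Integrating $\frac d{du}H_{t-u}(\Phi_u(z))$ over $[0,t]$ gives \eqref{eq:quartic}.

By \eqref{eq:SPDE}, $c_1$ is $C^1$. Since $w(\Phi_u)=\partial_u\Phi_u$, an integration by parts turns \eqref{eq:quartic} into
\[
H_t(z)+c_1(t)z=H_0(\Phi_t(z))+c_1(0)\Phi_t(z)+\int_0^t\dot c_1(t-u)\Phi_u(z)\,du .
\]
Expanding $\cS Y_t$ at infinity, we see that the left-hand side tends, as $z\to\infty$, to the real number $-\Cov(\la Y_t,x^2\ra,\la Y_0,f\ra)$. Take imaginary parts at $z=\II y$ and let $y\to\infty$. By dominated convergence,
\[
0=\Im H_0(\II\varphi(t))+c_1(0)\varphi(t)+\int_0^t\dot c_1(t-u)\varphi(u)\,du .
\]
Integrating in $t$ gives \eqref{eq:Abel}. Uniqueness follows from Titchmarsh's convolution theorem, since $\varphi>0$.
\end{proof}

\section{Appendix. Energy estimates for the generator}

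After multiplication by a cut-off equal to $1$ near $I$, we may assume that $V'\in H^s(\R)$. Let $h\ge0$ be $C^1$ and non-increasing on $(0,\infty)$, with
\[
h(\xi)+\xi|h'(\xi)|\le C_h(1+\xi)^{1-2s}.
\]
Extend $h$ to an odd function. For $Y\in\cH$, put
\[
\phi(x):=\int_\R\frac{h(\xi)}\xi\,\hat Y(\xi)e^{\II\xi x}\,d\xi .
\]
For $h_0(\xi):=(1+\xi)^{1-2s}$, this is the function $\mathcal G*Y$ in the proof of Theorem \ref{th:CLT}. The norm below is always \eqref{eq:norm}.

\begin{Lemma}\label{lem:energy}
Suppose either that $Y$ is a finite signed measure, or that $h$ vanishes for large $\xi$.
\begin{itemize}
\item[(i)] We have $|\la Y,V'\phi'\ra|\le C\|Y\|^2$, where $C$ depends only on $s$, $C_h$ and $\|V'\|_{H^s}$.
\item[(ii)] For every $x'\in\R$,
\[
Q(x'):=\Big\la Y,\frac{\phi'(\cdot)-\phi'(x')}{\cdot-x'}\Big\ra\le0 .
\]
If $h=h_0$, then $Q(x')\le-c\,\phi''(x')^2$, with $c=c(s)>0$.
\end{itemize}
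\end{Lemma}

\begin{proof}
(i) In both cases we have the absolutely convergent representation
\[
\la Y,V'\phi'\ra=\frac{\II}{2\pi}\iint\widehat{V'}(\xi-\eta)\,h(\eta)\,\hat Y(\eta)\overline{\hat Y(\xi)}\,d\xi\,d\eta .
\]
This number is real. Averaging it with its conjugate, in which $\xi$ and $\eta$ are exchanged, replaces $h(\eta)$ by $\frac12(h(\eta)-h(\xi))$. So it suffices to show that the symmetric kernel
\[
|\widehat{V'}(\xi-\eta)|\,\mathcal K(\xi,\eta),\qquad\mathcal K(\xi,\eta):=\frac{|h(\xi)-h(\eta)|}{\sqrt{m(\xi)m(\eta)}},
\]
defines a bounded operator on $L^2(\R)$. We may restrict to $|\eta|\le|\xi|$.

Where $|\xi-\eta|\le|\xi|/2$, the bound $|h'|\le C_hm$ gives $\mathcal K\le C|\xi-\eta|$. This part is bounded by Young's inequality, since $\xi\widehat{V'}(\xi)$ is integrable for $s>3/2$.

Elsewhere, use $|h(\xi)|\le|h(\eta)|$, $m\ge(1+|\cdot|)^{-2s}$ and $|\xi|\le2|\xi-\eta|$. These give
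\[
\mathcal K\le C(1+|\xi-\eta|)^s(1+|\eta|)^{1-s}.
\]
This part of the kernel is in $L^2(\R^2)$, again because $s>3/2$.

(ii) By translation we may take $x'=0$. Let $Z(\xi):=\int_0^\xi\hat Y$. Since $(\phi'(x)-\phi'(0))/x=\int_0^1\phi''(\theta x)d\theta$,
\begin{align*}
Q(0)&=-\int_\R\xi h(\xi)\hat Y(\xi)\int_0^1\overline{\hat Y(\theta\xi)}\,d\theta\,d\xi=-\int_\R hZ'\bar Z\\
&=-\int_0^\infty h\,(|Z|^2)'=\int_0^\infty h'|Z|^2\le0 .
\end{align*}
Similarly,
\[
\phi''(0)=-2\Re\int_0^\infty\xi hZ'=2\Re\int_0^\infty(\xi h)'Z .
\]
There are no boundary terms: $Z(0)=0$, and at infinity they either vanish identically or, when $Y$ is a measure, are $O(\xi^{3-2s})$. For $h=h_0$, the Cauchy--Schwarz inequality gives
\[
\phi''(0)^2\le4|Q(0)|\int_0^\infty\frac{((\xi h_0)')^2}{|h_0'|}\le C|Q(0)|\int_0^\infty(1+\xi)^{2-2s}d\xi ,
\]
and the last integral is finite.
\end{proof}

\end{document}
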